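\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\PSHo}{\mathcal{PSH}^o}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Approximation Beyond P-hyperconvex Domains]{Plurisubharmonic Approximation Beyond P-hyperconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

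\begin{abstract}
Hed and Persson proved that, on a P-hyperconvex domain, a plurisubharmonic function with plurisubharmonic boundary values can be approximated by plurisubharmonic functions defined near the closure. We show that this holds on every bounded domain, outside an explicit exceptional set. For pseudoconvex domains we give necessary and sufficient conditions for bounded, for monotone and for local approximation. If the closure has a Stein neighborhood basis, bounded approximation is possible exactly when the classical Dirichlet problem is stable in the sense of Keldysh. We also answer a question of Persson and Wiegerinck on uniform approximation.
\end{abstract}
\subjclass[2020]{Primary 32U05, 31C10; Secondary 32U20, 31B25}
\keywords{plurisubharmonic functions on compacts, Jensen measures, P-hyperconvexity, stability, thinness}
\maketitle

\section{Introduction}
Let $\Omega\subset\C^n$ be a bounded domain. We are concerned with approximating plurisubharmonic functions on $\Omega$ by elements of $\PSHo(\Ob)$, the continuous plurisubharmonic functions defined on neighborhoods of $\Ob$. The decreasing limits of such functions form Poletsky's class $\PSH(\Ob)$, which can also be described by the Jensen measures $\J_z(\Ob)$; see Section~\ref{sec:cpt}. Every $u\in\PSH(\Ob)$ is \emph{admissible}, by which we mean that $u$ is upper semicontinuous on $\Ob$, plurisubharmonic on $\Omega$, and $u|_{\bd}\in\PSH(\bd)$.

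Hed and Persson \cite{HP} call $\Omega$ \emph{P-hyperconvex} if it has a negative exhaustion function in $\PSH(\Ob)\cap C(\Ob)$. They show that this happens precisely when the Jensen measures of all boundary points are carried by $\bd$ \cite[Theorem 1]{HP}. On such domains every admissible function belongs to $\PSH(\Ob)$ \cite[Theorem 5]{HP}. Furthermore, every $u\in\PSH(\Omega)$ is a decreasing limit of functions in $\PSHo(\Ob)$ on each compact subset of $\Omega$, and on all of $\Omega$ if $u$ is bounded above \cite[Theorem 3]{HP}.

These results extend work of Forn\ae{}ss and Wiegerinck \cite{FW}, and they were carried over to $m$-subharmonic functions in \cite{ACH}. By \cite{AHP} and the recent theorem of Wang and Yang \cite{WY} (see also \cite{Ha}), they apply to all bounded pseudoconvex domains with $C^0$ boundary. However, Persson and Wiegerinck \cite{PW} showed that even a fat hyperconvex domain need not be P-hyperconvex. Approximation outside pluripolar sets has been obtained under other hypotheses, such as the equality of two classes of Jensen measures or the existence of suitable peak functions, in \cite{DW} and \cite{DHAO}.

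Our aim is to find out what is true without P-hyperconvexity, and which hypotheses are really needed. The failure of P-hyperconvexity is recorded by the sets
\begin{align*}
N&=\{z\in\bd:\ \mu(\Omega)>0\text{ for some }\mu\in\J_z(\Ob)\},\\
\Nh&=\{z\in\Ob:\ \mu(N)>0\text{ for some }\mu\in\J_z(\Ob)\}.
\end{align*}
We will see that $\Nh\cap\bd=N$. Our first theorem assumes nothing about $\Omega$.

\begin{mainthm}\label{thm:A}
Let $\Omega$ be a bounded domain, let $u$ be admissible, and let $E_1\subset E_2\subset\cdots$ be compact subsets of $\Ob\setminus\Nh$. Then there are functions $u_j$, smooth and plurisubharmonic near $\Ob$, such that $(u_j)_{j\ge k}$ decreases to $u$ on $E_k$ for every $k$. Moreover, $\limsup_j u_j\le u$ on $\Ob$ and $\limsup_j\max_{\Ob}u_j\le\max_{\Ob}u$.
\end{mainthm}

If $\Omega$ is P-hyperconvex, then $\Nh=\emptyset$, and the choice $E_k=\Ob$ gives back \cite[Theorem 5]{HP}. In general, no point of $N$ can be left out of the exceptional set (Remark~\ref{rem:sharp}).

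We call $\Omega$ \emph{P-stable} if $N$ is b-pluripolar, that is, if some negative $v\in\PSH(\Omega)$, $v\not\equiv-\infty$, tends to $-\infty$ at every point of $N$. For pseudoconvex domains this is the exact condition for bounded approximation.

\begin{mainthm}\label{thm:B}
For a bounded pseudoconvex domain $\Omega$, the following are equivalent:
\begin{enumerate}
\item $\Omega$ is P-stable;
\item $\Nh\cap\Omega$ is pluripolar;
\item every negative $u\in\PSH(\Omega)$ is the limit, almost everywhere in $\Omega$, of a sequence of negative functions in $\PSHo(\Ob)$.
\end{enumerate}
The implications $(1)\Leftrightarrow(2)\Rightarrow(3)$ hold for all bounded domains.
\end{mainthm}

When $\Ob$ has a Stein neighborhood basis, this nonlinear condition turns out to be decided by linear potential theory. Let $T$ be the set of points of $\bd$ at which $\C^n\setminus\Ob$ is thin, in the classical sense of $\mathbb R^{2n}$.

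\begin{mainthm}\label{thm:C}
Let $\Omega$ be a bounded pseudoconvex domain such that $\Ob$ has a Stein neighborhood basis. Then the conditions of Theorem~\ref{thm:B} hold if and only if $T$ has harmonic measure zero with respect to $\Omega$.
\end{mainthm}

Next we determine the exact range of each half of \cite[Theorem 3]{HP}.

\begin{mainthm}\label{thm:D}
Let $\Omega$ be a bounded pseudoconvex domain.
\begin{enumerate}
\item Every $u\in\PSH(\Omega)$ is, on each compact subset of $\Omega$, a decreasing limit of functions in $\PSHo(\Ob)$ if and only if no $\mu\in\J_z(\Ob)$ with $z\in\bd$ has compact support in $\Omega$.
\item Every $u\in\PSH(\Omega)$ that is bounded above is, on all of $\Omega$, a decreasing limit of functions in $\PSHo(\Ob)$ if and only if $\Omega=\Omega'\setminus R$, where $\Omega'$ is P-hyperconvex and $R$ is a relatively closed pluripolar subset of $\Omega'$.
\item Both approximation properties hold if and only if $\Omega$ is P-hyperconvex.
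\end{enumerate}
\end{mainthm}

For continuous functions the exceptional set can often be removed. Let $Z$ be the closed set of points of $\bd$ that are not $C^0$ boundary points.

\begin{mainthm}\label{thm:E}
Let $\Omega$ be a bounded domain and $u\in\PSH(\Omega)\cap C(\Ob)$.
\begin{enumerate}
\item Suppose that $\mu(Z\cap N)=0$ whenever $x\in\Omega$ and $\mu\in\J_x(\Ob)$. Then $u\in\PSH(\Ob)$ if and only if $u|_{\bd}\in\PSH(\bd)$.
\item Suppose that $Z$ lies in a closed complete pluripolar set $P\subset\C^n$. Then $u\in\PSH(\Ob)$ if and only if $u|_{P\cap\Ob}\in\PSH(P\cap\Ob)$.
\end{enumerate}
\end{mainthm}

Let us comment on these results. The condition in Theorem~\ref{thm:C} is Keldysh's criterion \cite{Ke} for the stability of the Dirichlet problem for the Laplacian inside $\Omega$. The set $T$ is determined by Wiener's test, and the condition holds, for instance, if there is an exterior cone at all boundary points outside a polar set. The Stein neighborhood basis cannot be dispensed with (Example~\ref{ex:wedge}). The theorem also gives a geometric criterion for the approximation in Cegrell's class studied in \cite{Be} and \cite{CH}; see Remark~\ref{rem:F}.

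Theorem~\ref{thm:D} explains the mode of convergence in Theorem~\ref{thm:B}: apart from removable sets, monotone convergence on all of a pseudoconvex domain forces P-hyperconvexity. Theorems \ref{thm:B}--\ref{thm:D} rest on a property of Kellogg type, valid on every bounded pseudoconvex domain (Proposition~\ref{prop:kellogg}). We do not claim their necessity statements for other domains.

Theorem~\ref{thm:E} gives only sufficient conditions on $\Omega$. It contains the uniform approximation theorems of \cite{HP} ($N$ empty), \cite{AHP} ($Z$ empty) and \cite{PW} ($Z$ countable). It also answers the question in \cite{PW} whether $Z$ may be any polar subset of an analytic curve (Corollary~\ref{cor:PW}).

\section{Notation}
We write $\Omega$ for a bounded domain and $X$ for a compact set in $\C^n$. The characteristic function of a set $E$ is $\chi_E$, and $t^+=\max\{t,0\}$. For a subset $E$ of a domain $D$, the relative extremal function $h_{E,D}$ is the upper semicontinuous regularization of
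\[
\sup\{v\in\PSH(D):v\le-\chi_E\}.
\]
We fix a closed ball $K\subset\Omega$ and put $h=h_{K,\Omega}$. Thus $h$ is plurisubharmonic, $-1\le h<0$ on $\Omega$, and $h=-1$ on $K$.

As in \cite{PW}, a point $p\in\bd$ is a \emph{$C^0$ boundary point} if there are a neighborhood $V$ of $p$ and a vector $e$ such that $(V\cap\Ob)+te\subset\Omega$ for $0<t<1$.

A set $E$ is \emph{thin} at a point $p\notin E$ if $p\notin\overline E$, or if $\limsup_{E\ni z\to p}\phi(z)<\phi(p)$ for some $\phi$ subharmonic near $p$. For standard pluripotential theory we refer to \cite{BT} and \cite{Kl}, and for classical potential theory to \cite{AG} and \cite{Ra}.

\section{Plurisubharmonicity on compact sets}\label{sec:cpt}
The class $\PSHo(X)$ consists of the restrictions to $X$ of continuous plurisubharmonic functions defined near $X$. We use the same letter for such a function and an extension of it. For $z\in X$, the set $\J_z(X)$ consists of the probability measures $\mu$ on $X$ such that
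\begin{equation}\label{eq:jensen}
u(z)\le\int u\,d\mu
\end{equation}
for all $u\in\PSHo(X)$. It is weak-$*$ compact. An upper semicontinuous function $u$ belongs to $\PSH(X)$ if \eqref{eq:jensen} holds for all $z\in X$ and $\mu\in\J_z(X)$. This class contains the restriction of every function plurisubharmonic near $X$. We need three known results, all recalled in \cite[Section 3]{HP}.

\begin{thm}[\cite{CHP}]\label{thm:chp}
A function belongs to $\PSH(X)$ if and only if it is the limit of a decreasing sequence in $\PSHo(X)$.
\end{thm}

For continuous functions the convergence is uniform, by Dini's theorem.

\begin{thm}[\cite{Ga}]\label{thm:loc}
If $u\in C(X)$, and every point of $X$ is the center of a closed ball $B$ with $u|_{X\cap B}\in\PSH(X\cap B)$, then $u\in\PSH(X)$.
\end{thm}

\begin{thm}[Edwards' theorem]\label{thm:edw}
If $\phi$ is bounded and lower semicontinuous on $X$, then
\[
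S\phi(z):=\sup\{w(z):w\in\PSHo(X),\ w\le\phi\}=\min_{\mu\in\J_z(X)}\int\phi\,d\mu .
\]
\end{thm}

The family defining $S\phi$ consists of continuous functions and is closed under finite maxima. A finite covering therefore gives the following.

\begin{lem}\label{lem:cover}
Let $f$ be upper semicontinuous on a compact set $F\subset X$, with $f<S\phi$ on $F$. Then there is $w\in\PSHo(X)$ with $w\le\phi$ on $X$ and $w>f$ on $F$.
\end{lem}

For a compact set $L\subset X$ we put
\[
\omega_L(z)=S(-\chi_L)(z)=-\max\{\mu(L):\mu\in\J_z(X)\}.
\]
This function takes values in $[-1,0]$. As a supremum of functions in $\PSHo(X)$, it is lower semicontinuous and satisfies \eqref{eq:jensen}.

\section{P-stability}
From now on $X=\Ob$, $\J_z=\J_z(\Ob)$ and $\omega=\omega_K$. Note that $\omega\le h<0$ on $\Omega$. In this section $\Omega$ is an arbitrary bounded domain.

\begin{lem}\label{lem:N}
We have $N=\{z\in\bd:\omega(z)<0\}=\Nh\cap\bd$. A point $z\in\Ob$ lies outside $\Nh$ if and only if $\int_{\bd}\omega\,d\mu=0$ for all $\mu\in\J_z$.
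\end{lem}
\begin{proof}
Let $z\in\bd$. If $\omega(z)<0$, some $\mu\in\J_z$ charges $K$, so $z\in N$. If $\omega(z)=0$, then by \eqref{eq:jensen} every $\mu\in\J_z$ is carried by $\{\omega=0\}\subset\bd$. This proves the first equality, and also that $\Nh\cap\bd\subset N$. The Dirac measures show that $N\subset\Nh$. The last assertion follows from the first equality.
\end{proof}

In particular, $N$ is the increasing union of the compact sets
\[
N_k=\{z\in\bd:\omega(z)\le-1/k\}.
\]

The second step of the next proof follows \cite{CHP} and \cite{DW}. Gluing by means of the functions defining $\omega$ is also used in \cite{DHAO}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: $u$ satisfies \eqref{eq:jensen} for $z\notin\Nh$ and $\mu\in\J_z$.}
Let $\phi\in C(\Ob)$ with $\phi>u$, and let $\epsilon>0$. By Theorem~\ref{thm:chp} on $\bd$, there is a bounded continuous plurisubharmonic function $f$ on a neighborhood $W$ of $\bd$ such that $u<f<\phi$ on $W\cap\Ob$. Choose an open set $D\Subset\Omega$ with $\Ob\setminus D\subset W$, a constant $M$ with $-M<\min\phi$, and $A>0$ so large that $f+Ah<-M$ on $\partial D$.

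The function $\psi=A\omega\chi_{\bd}$ is lower semicontinuous, and $S\psi(z)=0$ by Lemma~\ref{lem:N} and Theorem~\ref{thm:edw}. Hence there is $g\in\PSHo(\Ob)$ with $g<\psi\le0$ and $g(z)>-\epsilon$. By Lemma~\ref{lem:cover} there is $w\in\PSHo(\Ob)$ with $w\le-\chi_K$ and $Aw>g$ on $\bd$. Since $w\le h$ on $\Omega$, we have $f+Aw<-M$ on $\partial D$. Thus
\[
F=\begin{cases}-M&\text{on }D,\\ \max\{f+Aw,-M\}&\text{outside }D\end{cases}
\]
belongs to $\PSHo(\Ob)$, and $F\le\phi$.

On $\bd$ we have $u+g<f+Aw\le F$. By upper semicontinuity, $u+g<F$ near $\bd$ in $\Ob$. So the function $U$ that equals $\max\{u+g,F\}$ on $\Omega$ and $F$ elsewhere is plurisubharmonic near $\Ob$, and $u+g\le U\le\phi$ on $\Ob$. Therefore
\[
u(z)-\epsilon\le U(z)\le\int U\,d\mu\le\int\phi\,d\mu .
\]
Now let $\epsilon\to0$ and $\phi\searrow u$.

\emph{Step 2: the sequence.} Take $\phi_k\in C(\Ob)$ strictly decreasing to $u$. Since the minimum in Theorem~\ref{thm:edw} is attained, Step 1 gives $S\phi_k>u$ outside $\Nh$. Suppose that $u_{j-1}>u$ on $E_{j-1}$ has been constructed, where $E_0=\emptyset$. By compactness there is $k\ge j$ with $\phi_k<u_{j-1}$ on $E_{j-1}$. Apply Lemma~\ref{lem:cover}, regularize by convolution, and subtract a small constant. This gives $u_j$, smooth and plurisubharmonic near $\Ob$, with $u_j\le\phi_k\le\phi_j$ on $\Ob$ and $u_j>u$ on $E_j$. As $\max\phi_j\searrow\max u$, the sequence has all the required properties.
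\end{proof}

\begin{rem}\label{rem:sharp}
The function $u=-\chi_\Omega$ is admissible. Suppose that $u_j\in\PSHo(\Ob)$ are uniformly bounded above and $\limsup u_j\le u$. By Fatou's lemma, $\limsup u_j(z)\le-\mu(\Omega)$ for all $\mu\in\J_z$. So $u_j$ converges to $u$ at no point of $N$.
\end{rem}

The next lemma is our means of showing that a point lies outside $\Nh$.

\begin{lem}\label{lem:glue}
Let $D\subset\Omega$ be open and let $v\in\PSH(D)$, $v\le0$. Suppose that $\limsup_{D\ni z\to p}v(z)<\omega(p)$ for all $p\in\partial D$. Then
\[
v(x)\le\int_{\bd}\omega\,d\mu\qquad\text{for all }x\in D,\ \mu\in\J_x .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cover} there is $w\in\PSHo(\Ob)$ with $w\le-\chi_K$ and $w>v$ near $\partial D$ in $D$. Let $U=\max\{v,w\}$ on $D$ and $U=w$ elsewhere. Then $U$ is plurisubharmonic near $\Ob$, $U\le0$ on $\Ob$, and $U=w\le\omega$ on $\bd$. Hence $v(x)\le\int U\,d\mu\le\int_{\bd}\omega\,d\mu$.
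\end{proof}

\begin{prop}\label{prop:stable}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega$ is P-stable;
\item[(b)] $\Omega\not\subset\Nh$;
\item[(c)] there is $g\in\PSH(\Ob)$ with $g\le0$, $g=-\infty$ on $\Nh$, and $g\not\equiv-\infty$ on $\Omega$.
\end{enumerate}
They imply condition $(3)$ of Theorem~\ref{thm:B}, which in turn implies that $\omega=h$ almost everywhere in $\Omega$.
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). Let $v$ be as in the definition of P-stability, and choose $x\in\Omega$ with $v(x)>-\infty$. Since $\omega=0$ on $\bd\setminus N$, Lemma~\ref{lem:glue} applies to $\delta(v-1)$ on $D=\Omega$ for every $\delta>0$. Letting $\delta\to0$ and using Lemma~\ref{lem:N}, we get $x\notin\Nh$.

(b)$\Rightarrow$(c). Let $x\in\Omega\setminus\Nh$. Then $\omega_{N_k}(x)=0$, so there are $g_k\in\PSHo(\Ob)$ with $g_k\le-\chi_{N_k}$ and $g_k(x)>-2^{-k}$. The sum $g=\sum g_k$ belongs to $\PSH(\Ob)$, is finite at $x$, and equals $-\infty$ on $N$. By \eqref{eq:jensen}, it equals $-\infty$ on $\Nh$.

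(c)$\Rightarrow$(a). Take $v=g|_\Omega-1$ and use upper semicontinuity.

Assume (c). A negative $u\in\PSH(\Omega)$, extended by $0$ to $\bd$, is admissible. Apply Theorem~\ref{thm:A} with $E_k=\{g\ge-k\}$, and subtract from $u_j$ constants tending to $0$ to make it negative. This proves $(3)$.

Finally, let $u_j\in\PSHo(\Ob)$ be negative with $u_j\to h$ almost everywhere. Then $u_j\to h$ in $L^1_{\mathrm{loc}}(\Omega)$. By Hartogs' lemma, $u_j-\epsilon_j\le-\chi_K$ for some $\epsilon_j\to0$. Hence $\omega\ge h$ almost everywhere.
\end{proof}

Condition $(2)$ of Theorem~\ref{thm:B} follows from (c) and implies (b). So the last sentence of that theorem is proved.

\begin{exa}
Let $g$ be negative and plurisubharmonic near $\Ob$, with $P=\{g=-\infty\}$ closed. Suppose that $\psi$ is plurisubharmonic near $\Ob\setminus P$, negative on $\Omega\setminus P$ and zero on $\bd\setminus P$. Then $\Nh\subset P$. Indeed, Jensen measures of points outside $P$ do not charge $P$. For $\delta>0$, the function $\max\{\psi+\delta g,-1\}$ on $\{\psi<1\}$ extends by $-1$ to $\{\delta g<-2\}$, so it is plurisubharmonic near $\Ob$. Letting $\delta\to0$ in \eqref{eq:jensen} gives $N\subset P$, and hence $\Nh\subset P$.

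For the Hartogs triangle $\{|z|<|w|<1\}$, take $\psi=\max\{\log|z/w|,\log|w|\}$ and $P=\{w=0\}$. The exceptional set is then just the origin. The same $P$ serves for the domain $\{|w|+\psi_0(z)<0\}$ of \cite[Section 4]{PW}, where $\psi_0$ is a negative subharmonic exhaustion of a disk minus a Cantor set. That domain is hyperconvex and P-stable, but not P-hyperconvex.
\end{exa}

\section{Pseudoconvex domains}
Fix concentric open balls with $\Ob\subset\B'\Subset\B$, and put
\[
\mathcal P=\{v\in\PSH(\B):-1\le v\le0\}.
\]
We say that a family of functions $\theta\in C_c^\infty(\B')$ with $0\le\theta\le1$ has \emph{bounded energy} if the integrals $\int d\theta\wedge d^c\theta\wedge(dd^cv)^{n-1}$ are bounded uniformly in $\theta$ and in $v\in\mathcal P$.

The next lemma says that a limit of such functions can jump only across a very small set. It is akin to the quasicontinuity of functions in the complex Sobolev space of Dinh and Sibony; see \cite{Vi}.

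\begin{lem}\label{lem:jump}
Let $(\theta_j)$ have bounded energy, let $A\subset\B'$ be open, and let $F\subset\B'$ be compact. Suppose that $\theta_j\to a$ on $A$ and $\theta_j\to b$ on $F$ pointwise, for constants $a\ne b$. Then there is $g\in\PSH(\B)$, $g\le0$, $g\not\equiv-\infty$, such that $g(z)\to-\infty$ when $z\in A$ and $\dist(z,F)\to0$.
\end{lem}
\begin{proof}
We first show that if $v_k\in\mathcal P$ is a monotone sequence converging almost everywhere to $v\in\mathcal P$, then
\begin{equation}\label{eq:equi}
\sup_j\Bigl|\int\theta_j\bigl((dd^cv_k)^n-(dd^cv)^n\bigr)\Bigr|\to0\qquad(k\to\infty).
\end{equation}
Put $f_k=v_k-v$. The difference of the two measures is $dd^cf_k\wedge T_k$, where
\[
T_k=\sum_{i=0}^{n-1}(dd^cv_k)^i\wedge(dd^cv)^{n-1-i}\le(dd^c(v_k+v))^{n-1}.
\]
By integration by parts and the Cauchy--Schwarz inequality, the square of the integral in \eqref{eq:equi} is at most
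\[
\int d\theta_j\wedge d^c\theta_j\wedge T_k\ \cdot\ \int\eta\,df_k\wedge d^cf_k\wedge T_k ,
\]
where $\eta\in C_c^\infty(\B)$ is nonnegative and equals $1$ on $\B'$. The first factor is bounded. The second equals
\[
\tfrac12\int f_k^2\,dd^c\eta\wedge T_k-\int\eta f_k\,dd^cf_k\wedge T_k
\le C\int_{\operatorname{supp}\eta}|f_k|\,\bigl(dd^c(|z|^2+v_k+v)\bigr)^n .
\]
This tends to $0$, because uniformly bounded monotone sequences converge in capacity on compact sets \cite{BT}. So \eqref{eq:equi} holds.

Now let $A_m=\{z\in A:\dist(z,F)<1/m\}$ and $v_m=h_{A_m,\B}$. These functions increase almost everywhere to some $v\in\mathcal P$, which tends to $0$ at $\partial\B$. The measure $(dd^cv_m)^n$ is supported in $\overline{A_m}$, so the weak limit $\sigma=(dd^cv)^n$ is supported in $F$. For fixed $m$, we have $h_{L,\B}\searrow v_m$ as $L$ runs through an increasing sequence of compact subsets of $A_m$ whose interiors cover $A_m$.

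Let $\epsilon>0$. Applying \eqref{eq:equi} and weak convergence twice, we find $m$, and then a compact set $L\subset A_m$, such that $\nu=(dd^ch_{L,\B})^n$ satisfies
\[
\sup_j\Bigl|\int\theta_j\,d\nu-\int\theta_j\,d\sigma\Bigr|\le\epsilon,\qquad|\nu(\B)-\sigma(\B)|\le\epsilon .
\]
The measure $\nu$ is supported in $L\subset A$. Letting $j\to\infty$, we obtain $|a\nu(\B)-b\sigma(\B)|\le\epsilon$ by dominated convergence. Hence $|a-b|\sigma(\B)\le2\epsilon$.

Thus $\sigma=0$, and $v=0$ by the comparison principle. So $v_m\to0$ in $L^1(\B)$, while $v_m=-1$ on $A_m$. Let $g$ be the sum of a subsequence of $(v_m)$ with summable $L^1$ norms.
\end{proof}

Fix an open ball $K'$ with $K\subset K'\Subset\Omega$.

\begin{lem}\label{lem:cutoff}
Let $0<c\le1$. For each hyperconvex domain $D$ with $K'\subset D\subset\B'$ one can choose $\theta_D\in C_c^\infty(D)$, equal to $1$ on $\{h_{K,D}\le-c\}$, so that the family $(\theta_D)$ has bounded energy.
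\end{lem}
\begin{proof}
The function $H=h_{K,D}$ is continuous and tends to $0$ at $\partial D$. The measure $(dd^cH)^n$ is supported in $K$. By the Chern--Levine--Nirenberg inequality on $K'$, its mass is at most a constant $m$ independent of $D$.

Put $\lambda=c/5$. If $V\in\PSH(D)$ and $-1\le V\le0$, then
\[
\{H<-2\lambda\}\subset\{H<\lambda(V-1)\}\Subset D,
\]
so the comparison principle gives
\begin{equation}\label{eq:cap}
\int_{\{H<-2\lambda\}}(dd^cV)^n\le\lambda^{-n}m .
\end{equation}
By Richberg's theorem there is a smooth $\psi\in\PSH(D)$ with $|\psi-H|<\lambda$. Fix a smooth function $\tau:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-4\lambda]$ and to $0$ on $[-3\lambda,\infty)$. Then $\theta_D=\tau\circ\psi$ is supported in $\{H<-2\lambda\}\Subset D$ and equals $1$ on $\{H\le-c\}$. Since $\psi>-2$, we have $d\theta_D\wedge d^c\theta_D\le C\,dd^ce^\psi$, with $C$ depending only on $\tau$. For $v\in\mathcal P$ put $V=(e^\psi+v-2)/3$. Then $-1\le V\le0$ and
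\[
d\theta_D\wedge d^c\theta_D\wedge(dd^cv)^{n-1}\le3^nC\,(dd^cV)^n .
\]
The lemma now follows from \eqref{eq:cap}.
\end{proof}

We apply the two lemmas from the inside and from the outside. Part (i) below says that $h$ tends to $0$ at the boundary, except along a set on which a plurisubharmonic function tends to $-\infty$.

\begin{prop}\label{prop:kellogg}
Let $\Omega$ be a bounded pseudoconvex domain. There is $g\in\PSH(\B)$, $g\le0$, $g\not\equiv-\infty$, such that
\begin{enumerate}
\item[(i)] $\{z\in\Omega:h(z)\le-c,\ g(z)\ge-C\}\Subset\Omega$ for all $c,C>0$.
\end{enumerate}
If $\Ob$ has a Stein neighborhood basis, we can also arrange that
\begin{enumerate}
\item[(ii)] for all $p\in N$ and $C>0$ there is a ball $V$ centered at $p$ with $g<-C$ on $V\setminus\Ob$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $k\ge1$ and use Lemma~\ref{lem:cutoff} with $c=1/k$. Exhaust $\Omega$ by an increasing sequence of hyperconvex domains $D_j\supset K'$. Then $h_{K,D_j}\searrow h$. So $\theta_{D_j}\to1$ on the open set $A=\{h<-1/k\}$, while $\theta_{D_j}=0$ on $F=\bd$. Lemma~\ref{lem:jump} gives a function $g_k$ that tends to $-\infty$ as $z\to\bd$ within $A$.

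If $\Ob$ has a Stein neighborhood basis, it has a decreasing neighborhood basis of hyperconvex domains $G_j\subset\B'$. We have $h_{K,G_j}\le\omega$ on $\Ob$, by the definition of $\omega$. So $\theta_{G_j}=1$ on $F=N_k$, while $\theta_{G_j}\to0$ on $A=\B'\setminus\Ob$. Lemma~\ref{lem:jump} gives a function $g_k'$ that tends to $-\infty$ as $z\to N_k$ outside $\Ob$. If there is no such basis, put $g_k'=0$.

Take $g=\sum_k\epsilon_k(g_k+g_k')$, with $\epsilon_k>0$ so small that $g\not\equiv-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:stable}, it remains to show that $\Omega\not\subset\Nh$ if $\omega=h$ almost everywhere. In that case $h$ is the upper semicontinuous regularization of $\omega$ in $\Omega$, so $\{\omega<h\}$ is pluripolar \cite{BT}. Let $g$ satisfy (i). By Josefson's theorem we may add to $g$ a negative plurisubharmonic function so that $g=-\infty$ on $\{\omega<h\}$ and still $g\not\equiv-\infty$. This preserves (i).

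Fix $x\in\Omega$ with $g(x)>-\infty$, and let $\delta>0$. Choose an open set $D\Subset\Omega$ containing $x$ and $\{h\le-\delta,\ g\ge-1/\delta\}$. Put $v=\delta(g-1)$, and let $p\in\partial D$. If $g(p)<-1/\delta$, then $v(p)<-1\le\omega(p)$. Otherwise $g(p)$ is finite and $h(p)>-\delta$, so $\omega(p)=h(p)>-\delta\ge v(p)$. Lemma~\ref{lem:glue} therefore gives
\[
\delta(g(x)-1)\le\int_{\bd}\omega\,d\mu,\qquad\mu\in\J_x .
\]
Letting $\delta\to0$, we conclude that $x\notin\Nh$.
\end{proof}

For Theorem~\ref{thm:C} we need two classical facts \cite[Chapters 6 and 7]{AG}. First, a subset of $\bd$ has harmonic measure zero if and only if some negative subharmonic function on $\Omega$, not identically $-\infty$, tends to $-\infty$ at each of its points. Second, the set of boundary points at which $\Omega$ is thin has harmonic measure zero.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $T$ has harmonic measure zero, and let $\sigma$ be a corresponding subharmonic function on $\Omega$. Let $g$ satisfy (i) and (ii). We show that $g|_\Omega$ tends to $-\infty$ at every $p\in N$, so that $\Omega$ is P-stable.

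Fix $C>0$ and a ball $V\subset\B$ centered at $p$ with $g<-C-1$ on $V\setminus\Ob$. Every $q\in V\cap\bd$ with $g(q)\ge-C$ then belongs to $T$. For an integer $k\ge0$ and $\eta>0$, consider
\[
(kh+g+\eta\sigma+C)^+\quad\text{on }V\cap\Omega,
\]
extended by $0$ to the rest of $V$. This function vanishes near every $q\in V\cap\bd$, since either $g(q)<-C$ or $\sigma$ tends to $-\infty$ at $q$. So it is subharmonic on $V$, and it is bounded by $C$.

Let $\eta\searrow0$ and regularize. We obtain a subharmonic function $s_k\ge0$ on $V$ that equals $(kh+g+C)^+$ on $V\cap\Omega$ and vanishes almost everywhere on $V\setminus\Omega$. A subharmonic function equals its essential upper limit at each point, so
\[
s_k(p)=\limsup_{\Omega\ni z\to p}\,\bigl(kh(z)+g(z)+C\bigr)^+ .
\]
By (i), $h$ tends to $0$ along every sequence in $\Omega\cap\{g\ge-C\}$ that converges to $p$. Hence $s_k(p)=s_0(p)$ for all $k$.

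On the other hand, since $h<0$, the functions $s_k$ decrease to a subharmonic function that vanishes almost everywhere, and hence everywhere. So $s_0(p)=0$, that is, $\limsup_{\Omega\ni z\to p}g(z)\le-C$. As $C$ was arbitrary, the claim follows.

Conversely, suppose that $\Omega$ is P-stable. Then $N$ has harmonic measure zero, so it is enough to show that $\Omega$ is thin at each $p\in T\setminus N$. Since $p\in T$, there is a subharmonic function $\phi$ on a ball $V$ centered at $p$ with $\phi(p)=1$ and $\phi<-1$ on $V\setminus\Ob$. Since $\omega(p)=0$, there are $w_m\in\PSHo(\Ob)$ with $w_m\le-\chi_K$ and $w_m(p)>-2^{-m}$. Define
\[
t_m=(\phi+w_1+\dots+w_m)^+\ \text{ on }V\cap\Ob,\qquad t_m=0\ \text{ on }V\setminus\Ob .
\]
As $w_1+\dots+w_m<1$ near $\Ob$, the first formula is valid on a neighborhood of $V\cap\Ob$. Thus $t_m$ is subharmonic on $V$. The decreasing limit of $t_m$ is positive at $p$. It vanishes on $V\cap\Omega$, because $w_m\le h<0$ there. Hence $\Omega$ is thin at $p$.
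\end{proof}

\begin{rem}\label{rem:F}
Let $\Omega$ be hyperconvex, and suppose that hyperconvex domains $G_{j+1}\Subset G_j$ form a neighborhood basis of $\Ob$. If $w\in\PSHo(\Ob)$, $w\le-\chi_K$ and $\epsilon>0$, then $w-\epsilon\le h_{K,G_j}$ for large $j$. Hence $h_{K,G_j}\nearrow\omega$ on $\Ob$. We have therefore shown that $h_{K,G_j}\to h$ almost everywhere in $\Omega$ if and only if $T$ has harmonic measure zero. By Cegrell and Hed \cite{CH}, where the idea of testing a single function already appears, this convergence implies that every function in Cegrell's class $\mathcal F(\Omega)$ is almost everywhere an increasing limit of functions in $\mathcal F(G_j)$.
\end{rem}

\begin{exa}\label{ex:wedge}
Theorem~\ref{thm:C} fails without the Stein neighborhood basis. Let $G=\{|z|<2\}\setminus[-1,1]$, and let $q$ be the branch of $\sqrt{z^2-1}$ on $G$ that is positive on $(1,2)$. The domain
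\[
\Omega=\{(z,w)\in G\times\C:\ |w|<1,\ \operatorname{Re}(w/q(z))>0\}
\]
is pseudoconvex. Near $(-1,1)\times\C$ we use the coordinates $z$ and $\zeta=w/\sqrt{1-z^2}$. There $\Omega$ is given by $|w|<1$ and $\operatorname{Im}z\cdot\operatorname{Im}\zeta>0$. It follows that there is an exterior cone at every boundary point with $z\ne\pm1$. So $T$ is polar, and has harmonic measure zero.

For small real $x$ and $\xi$, the disk $\lambda\mapsto(x+\lambda,\xi+\lambda)$ shows that $(z,\zeta)=(x,\xi)$ lies in $N$. Suppose that a negative $v\in\PSH(\Omega)$ tends to $-\infty$ at these points. For real $b$ near $1$, the function $\lambda\mapsto v(x+\lambda,\xi+b\lambda)$ on a small upper half-disk tends to $-\infty$ on the diameter, so it is identically $-\infty$. These half-disks fill an open set, whence $v\equiv-\infty$. Thus $\Omega$ is not P-stable.
\end{exa}

\section{Monotone approximation}
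We begin with a zero--one law, valid for every bounded domain.

\begin{lem}\label{lem:01}
If $N\ne\emptyset$, then $\kappa:=\sup\{\mu(\Omega):z\in\bd,\ \mu\in\J_z\}$ equals $1$.
\end{lem}
\begin{proof}
Let $m=-\min_{\bd}\omega>0$ and $\epsilon>0$. By Lemma~\ref{lem:cover} there is $w\in\PSHo(\Ob)$ with $w\le-\chi_K$ and $w>-m-\epsilon$ on $\bd$. The last inequality persists on $\Ob\setminus D$ for some open set $D$ with $K\subset D\Subset\Omega$. Since $\omega_{\overline D}\ge-\kappa$ on $\bd$, there is also $w'\in\PSHo(\Ob)$ with $w'\le-\chi_{\overline D}$ and $w'>-\kappa-\epsilon$ on $\bd$.

On $\partial D$ we have $(m+\epsilon)w'<w$. So the function equal to $w$ on $D$ and to $\max\{w,(m+\epsilon)w'\}$ elsewhere lies in $\PSHo(\Ob)$. It is at most $-\chi_K$, and hence at most $\omega$. Therefore $m\le(m+\epsilon)(\kappa+\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
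(1) Assume the condition on Jensen measures, and let $E\subset\Omega$ be compact. Apply Theorem~\ref{thm:edw} and Lemma~\ref{lem:cover} to $\dist(\cdot,E)$. We get $w\in\PSHo(\Ob)$ and $c>0$ with $w\le0$ on $E$ and $w>2c$ on $\bd$. Then $D=\{z\in\Omega:w(z)<2c\}\Subset\Omega$.

For $u\in\PSH(\Omega)$ and large $A$, let $U=\max\{u,A(w-c)\}$ on $D$ and $U=A(w-c)$ elsewhere. This function is plurisubharmonic near $\Ob$, and $u\le U\le\max\{u,-Ac\}$ on $E$. Given $\phi\in C(E)$ with $\phi>u$, we take $A$ large, regularize, and add a small constant. This gives $U'\in\PSHo(\Ob)$ with $u<U'<\phi$ on $E$. A sequence decreasing to $u$ on $E$ is now obtained by induction.

Conversely, let $\rho$ be a continuous plurisubharmonic exhaustion of $\Omega$, and let $t$ be large. By the approximation property and Dini's theorem, there is $w\in\PSHo(\Ob)$ with $|w-\rho|<1/3$ on $E=\{\rho\le t+1\}$. The function equal to $w$ on $E$ and to $\max\{w,t+1/2\}$ elsewhere lies in $\PSHo(\Ob)$. It is less than $t+1/3$ on $\{\rho\le t\}$ and at least $t+1/2$ on $\bd$. So no Jensen measure of a boundary point is supported in $\{\rho\le t\}$.

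(2) Let $\Omega=\Omega'\setminus R$ be as in the statement. Then $\overline{\Omega'}=\Ob$, and a function $u\in\PSH(\Omega)$ that is bounded above extends plurisubharmonically to $\Omega'$. Give it the value $\sup u$ on $\partial\Omega'$, and apply Theorem~\ref{thm:A} to $\Omega'$.

For the converse, put
\[
R=\Bigl\{p\in\bd:\limsup_{\Omega\ni z\to p}h(z)<0\Bigr\},\qquad\Omega'=\Omega\cup R .
\]
Let $p\in R$, and choose $c>0$ and a ball $V\subset\B$ centered at $p$ with $h\le-c$ on $V\cap\Omega$. If $g$ is as in Proposition~\ref{prop:kellogg}(i), then $g|_\Omega$ tends to $-\infty$ at each point of $V\cap\bd$. Extended by $-\infty$ to $V\setminus\Omega$, it is plurisubharmonic on $V$. So $V\setminus\Omega$ is pluripolar. In particular $V\setminus\Omega$ is contained in $\bd$, and hence in $R$. It follows that $\Omega'$ is a domain with closure $\Ob$, and that $R$ is a relatively closed pluripolar subset of it. The function $h$ extends to a negative plurisubharmonic function on $\Omega'$, with upper limit $0$ at every point of $\partial\Omega'=\bd\setminus R$.

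Suppose that $\Omega'$ is not P-hyperconvex. By \cite[Theorem 1]{HP} and Lemma~\ref{lem:01} for $\Omega'$, there are $z_j\in\partial\Omega'$, $\mu_j\in\J_{z_j}$ and compact sets $L_j\subset\Omega'$ with $\mu_j(L_j)>1-4^{-j}$. Choose $k_j$ with $k_jh\le-1$ on $L_j$, and put
\[
u=\sum_{j\ge1}2^{-j}\max\{k_jh,-1\}.
\]
This is a bounded plurisubharmonic function on $\Omega'$. It satisfies $u\le-2^{-j}$ on $L_j$, and it has upper limit $0$ at every point of $\partial\Omega'$.

By assumption, some sequence in $\PSHo(\Ob)$ decreases to $u$ on $\Omega$. By continuity it decreases on all of $\Ob$, to some $\tilde u\in\PSH(\Ob)$. The plurisubharmonic functions $\tilde u$ and $u$ agree on $\Omega'\setminus R$, hence on $\Omega'$. By upper semicontinuity, $\tilde u\ge0$ on $\partial\Omega'$. Therefore
\[
0\le\tilde u(z_j)\le\int\tilde u\,d\mu_j\le-2^{-j}(1-4^{-j})+4^{-j}\max_{\Ob}\tilde u ,
\]
which is false for large $j$.

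(3) A P-hyperconvex domain satisfies the conditions in (1) and (2). Conversely, assume both conditions, and suppose that $p\in R$. Some complex line through $p$ meets $R$, near $p$, in a closed polar set. Hence there are arbitrarily small circles in this line, centered at $p$, that avoid $R$ \cite[Section 5.4]{Ra}. Normalized arc length on such a circle belongs to $\J_p$ and has compact support in $\Omega$. This is a contradiction, so $R=\emptyset$.
\end{proof}

\section{Uniform approximation}
Both parts of Theorem~\ref{thm:E} are cases of one statement. For a closed set $Y\subset\Ob$, put
\[
N_Y=\{y\in Y:\mu(\Ob\setminus Y)>0\text{ for some }\mu\in\J_y\}.
\]

\begin{thm}\label{thm:Y}
Let $Y\subset\Ob$ be a closed set containing $Z$. Suppose that $\mu(Z\cap N_Y)=0$ whenever $x\in\Ob\setminus Y$ and $\mu\in\J_x$. Then a function $u\in\PSH(\Omega)\cap C(\Ob)$ belongs to $\PSH(\Ob)$ if and only if $u|_Y\in\PSH(Y)$.
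\end{thm}
\begin{proof}
Necessity follows from Theorem~\ref{thm:chp}. For sufficiency, note first that $u$ satisfies the local hypothesis of Theorem~\ref{thm:loc} at each point outside $Z$. Indeed, near a $C^0$ boundary point $u$ is the uniform limit of its translates $u(\cdot+te)$, as in \cite{AHP} and \cite{PW}. We may therefore assume that $Y\ne\emptyset$.

Let $\epsilon>0$. Choose $f\in\PSHo(Y)$ and $\delta>0$ such that $f$ is plurisubharmonic near
\[
Q=\{z\in\Ob:\dist(z,Y)\le\delta\}
\]
and $|f-u|<\epsilon$ on $Q$. Put $L=\{z\in\Ob:\dist(z,Y)\ge\delta\}$.

The function $\psi=\omega_L\chi_Z$ is lower semicontinuous and vanishes outside $Z\cap N_Y$. So $S\psi=0$ on $L$. By Lemma~\ref{lem:cover} there is $a\in\PSHo(\Ob)$ with $-1\le a\le\psi$, and $a>-1/4$ on $L$. Since $a\le\omega_L$ on $Z$, the same lemma gives $b\in\PSHo(\Ob)$ with $b\le-\chi_L$, and $b>a-1/4$ on $Z$. Thus $a-b>3/4$ on $L$ and $a-b<1/4$ on $Z$. Consequently, the functions
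\[
U_1=u+4\epsilon a,\qquad U_2=f+4\epsilon b+2\epsilon
\]
satisfy $U_1>U_2$ on $L\cap Q$ and $U_1<U_2$ on $Z$.

Let $U=U_1$ on $L$ and $U=\max\{U_1,U_2\}$ on $Q$. This function is continuous on $\Ob$. It equals $U_1$ near $L$ and $U_2$ near $Z$. Hence it satisfies the hypothesis of Theorem~\ref{thm:loc} at every point, and $U\in\PSH(\Ob)$. As $|U-u|\le4\epsilon$ and $\epsilon$ is arbitrary, $u\in\PSH(\Ob)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For (1), take $Y=\bd$, so that $N_Y=N$. For (2), take $Y=P\cap\Ob$ and write $P=\{g=-\infty\}$ with $g\in\PSH(\C^n)$. If $x\in\Ob\setminus P$ and $\mu\in\J_x$, then $\int g\,d\mu\ge g(x)>-\infty$, so $\mu(Y)=0$.
\end{proof}

\begin{cor}\label{cor:PW}
Suppose that each coordinate projection of $Z$ is polar in $\C$. Then every $u\in\PSH(\Omega)\cap C(\Ob)$ is a uniform limit on $\Ob$ of functions in $\PSHo(\Ob)$. In particular, this holds if $Z$ is a polar subset of a one-dimensional analytic variety.
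\end{cor}
\begin{proof}
The projections $P_1,\dots,P_n$ of $Z$ are compact and polar. By Evans' theorem, $P_k=\{g_k=-\infty\}$ with $g_k$ subharmonic on $\C$. The product $P=P_1\times\dots\times P_n$ is the set where $\max_kg_k(z_k)=-\infty$, so it is complete pluripolar. It is also totally disconnected. Hence locally constant functions are dense in $C(P\cap\Ob)$, and $u|_{P\cap\Ob}\in\PSH(P\cap\Ob)$. Now apply Theorem~\ref{thm:E}(2). For the last assertion, parametrize the variety locally by disks, and recall that holomorphic functions of one variable map polar sets to polar sets.
\end{proof}

\end{document}
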